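\documentclass[microtype]{gtpart}
\title{Fibered genus minimizers of order two in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\begin{abstract}
Simple knots minimize the rational genus in their homology classes, but in general they are not the only minimizers. We prove that a fibered genus minimizer of order two in a lens space is simple. Hence the Baker--Grigsby--Hedden conjecture holds for all fibered knots of order two, a family containing hyperbolic knots of arbitrarily large rational genus. The proof glues fillings of two contact structures of opposite signs into a ruled surface, whose ruling forces the monodromy to be hyperelliptic.
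\end{abstract}
\maketitle

\section{Introduction}

This paper concerns knots of least genus in a homology class of a lens space. Let $K$ be a knot in a rational homology sphere $Y$, with exterior $E(K)$. The \textbf{order} $N$ of $K$ is the order of $[K]$ in $H_1(Y;\mathbb{Z})$. A \textbf{rational Seifert surface} is a properly embedded oriented surface, without closed components, that represents a generator of $H_2(E(K),\partial E(K);\mathbb{Z})\cong\mathbb{Z}$. Let $x(K)$ be the least value of $-\chi$ on such surfaces. We call $K$ a \textbf{genus minimizer} if $x(K)\le x(K')$ for every knot $K'$ homologous to $K$, and \textbf{fibered} if $E(K)$ fibers over the circle.

In a genus one Heegaard splitting of $L(p,q)$, choose a meridian disk on each side so that the two boundaries meet in exactly $p$ points. A \textbf{simple knot} is a knot made of two proper arcs, one in each disk. Up to isotopy, every nonzero homology class contains exactly one simple knot. Ni and Wu \cite{NW} proved that simple knots are genus minimizers. The converse question is related to the Berge conjecture by work of Rasmussen \cite{Ras}.

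\begin{problem}[\cite{GN}]\label{prob}
Determine the genus minimizers in a given homology class of a lens space.
\end{problem}

Greene and Ni \cite{GN} constructed many minimizers that are not simple, so a uniqueness statement needs another hypothesis. One candidate comes from knot Floer homology. A knot in $L(p,q)$ is \textbf{Floer simple} if its group $\widehat{HFK}$ has rank $p$. Such knots are genus minimizers \cite{NW}.

\begin{conjecture}[\cite{BGH,Hed}]\label{conj}
Every Floer simple knot in a lens space is simple.
\end{conjecture}

Hedden \cite{Hed} proved the conjecture for 1-bridge knots, and Baker \cite{Bak} showed that knots whose genus is small compared with their order are 1-bridge. For knots with a surgery to $S^3$ or $S^1\times S^2$, further cases are due to Li, Moriah and Pinsky \cite{LMP}, Schmalian and Sivek \cite{SS}, and Baldwin and Sivek \cite{BS}; see also \cite{GLL}. Apart from Hedden's theorem, which assumes a 1-bridge position, these results concern knots with $x(K)\le N$.

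We solve Problem \ref{prob} for fibered knots of order two, with no assumption on the genus, the bridge number or the tunnel number.

\begin{theorem}\label{main}
Suppose $K$ is a knot of order two in a lens space. If $K$ is fibered and is a genus minimizer, then $K$ is simple.
\end{theorem}

\begin{corollary}\label{cor}
Suppose $p$ is even and $K_0$ is the simple knot of order two in $L(p,q)$.
\begin{enumerate}[(i)]
\item If $K_0$ is fibered, then every Floer simple knot homologous to $K_0$ is isotopic to $K_0$.
\item If $K_0$ is not fibered, then $x(K)>x(K_0)$ for every fibered knot $K$ homologous to $K_0$.
\end{enumerate}
\end{corollary}

The next proposition shows that the ratio $x(K)/N$ is unbounded in Case (i).

\begin{proposition}\label{examples}
For every $n\ge 3$, some lens space contains a hyperbolic fibered simple knot $K_0$ of order two with $x(K_0)=n-2$.
\end{proposition}

We do not prove Conjecture \ref{conj} in general. Our argument does not reach non-fibered knots or knots of order greater than two, and it gives no new case of the Berge conjecture.

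Theorem \ref{main} follows from a result in contact topology. A fibered knot $K\subset Y$ is the binding of a rational open book, which supports a positive contact structure $\xi(Y,K)$ \cite{BEV}. The same knot determines a positive contact structure $\xi(-Y,K)$ on the manifold with the opposite orientation.

\begin{theorem}\label{cover}
Suppose $K$ is a fibered knot of order two in a rational homology sphere $Y$. Suppose that $\xi(Y,K)$ and $\xi(-Y,K)$ are both strongly symplectically fillable. Then there is a closed braid $B\subset S^3$ with axis $A$ such that $Y$ is the double cover of $S^3$ branched along $A\cup B$, and $K$ is the preimage of $A$. The pages are the preimages of the disks bounded by $A$. In particular, the monodromy commutes with a hyperelliptic involution.
\end{theorem}

To prove this, we join the two fillings along $E(K)$. A meridian disk of $K$ from each side then gives a symplectic sphere of square zero. By a theorem of McDuff \cite{McD}, this sphere is a fiber of a ruling, and each fiber meets each page twice.

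Several ingredients have close precedents. Symplectic handles along the binding of an open book were constructed by Gay \cite{Gay} and Eliashberg \cite{Eli}, and the pair of opposite contact structures near a taut foliation goes back to Eliashberg and Thurston \cite{ET}. McDuff's theorem underlies Lisca's classification of fillings of lens spaces \cite{Lis}. Siebert and Tian \cite{ST} studied symplectic surfaces in ruled surfaces as branched covers of the base. Hedden and Plamenevskaya \cite{HP} used knot Floer homology to prove tightness of rational open books. The new step is to use fillings for both orientations at once.

\textit{Organization}.\quad Section \ref{s2} states the results that we quote and describes the lifts of 2-bridge links. Section \ref{s3} shows that both contact structures of a fibered genus minimizer are fillable. Section \ref{s4} builds a closed symplectic manifold from the two fillings, and Section \ref{s5} uses its ruling to prove Theorem \ref{cover}. Section \ref{s6} returns to lens spaces.

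\section{Preliminaries}\label{s2}

Manifolds are smooth and oriented. A lens space is a manifold $L(p,q)$ with $p\ge 2$. Floer homology has coefficients in $\mathbb{F}=\mathbb{Z}/2\mathbb{Z}$, and $S^1=\mathbb{R}/\mathbb{Z}$.

\subsection{Knot Floer homology}

We use the following standard facts; see \cite{OSrat,NW,Zem}. Let $K$ be an oriented knot of order $N$ in a lens space $Y$. For $\s\in\operatorname{Spin}^c(Y)$, the knot Floer complex $\mathcal{C}(K,\s)$ is a finitely generated free complex over $\mathbb{F}[U,V]$. It has two rational gradings $(\gr_w,\gr_z)$, in which $U$ has degree $(-2,0)$ and $V$ has degree $(0,-2)$. The \textbf{Alexander grading} is
\[\mathcal{A}=\tfrac12(\gr_w-\gr_z).\]
Its values on $\mathcal{C}(K,\s)$ differ by integers. We take a reduced model, so that a homogeneous basis of $\mathcal{C}(K,\s)$ gives a basis of $\widehat{HFK}(Y,K,\s)$.

Setting $V=1$ gives $CF^-(Y,\s)$, graded by $\gr_w$. Setting also $U=0$ gives $\widehat{CF}(Y,\s)$, filtered by $\mathcal{A}$. Setting instead $U=1$ gives $CF^-(Y,\s')$, graded by $\gr_z$. Here $\s'$ differs from $\s$ by the Poincar\'e dual of $[K]$, so it depends only on $\s$ and $[K]$. The module $HF^-(Y,\s)$ is free of rank one, and we normalize the grading so that its generator has degree $d(Y,\s)$. Define
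\[r(\s)=\tfrac12\bigl(d(Y,\s)-d(Y,\s')\bigr).\]
If $K$ is Floer simple, for instance if it is simple, then $\mathcal{C}(K,\s)$ has a single basis element, whose Alexander grading is $r(\s)$.

\begin{theorem}[\cite{Ni,NW}]\label{genus}
Suppose $[K]\neq 0$. The largest and smallest Alexander gradings of $\widehat{HFK}(Y,K)$ are $\pm(N+x(K))/2N$.
\end{theorem}

\subsection{Rational open books}

Suppose $K$ is a fibered knot in a rational homology sphere $Y$. The fibers extend to \textbf{pages} in $Y-K$, and we orient $K$ by their boundaries. A positive contact form $\alpha$ is \textbf{adapted} if $\alpha$ is positive on $K$ and $d\alpha$ is a positive area form on each page. Adapted forms exist and all define the same contact structure $\xi(Y,K)$ up to isotopy \cite[Theorem 1.7]{BEV}.

\begin{theorem}[{\cite[Theorem 1]{HP}}]\label{hp}
The lowest level of the Alexander filtration of $\widehat{CF}(-Y)$ with nonzero homology has homology $\mathbb{F}$. The image of its generator in $\widehat{HF}(-Y)$ is the contact invariant of $\xi(Y,K)$.
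\end{theorem}

A contact structure with nonzero contact invariant is tight \cite{OScon}. Every tight contact structure on a lens space is Stein fillable \cite{Gir,Hon}, and hence strongly fillable.

\subsection{Holomorphic spheres}

We need McDuff's theorem in the following form; see \cite{Wen} for a detailed account.

\begin{theorem}[\cite{McD}]\label{mcduff}
Let $(X,\Omega)$ be a closed connected symplectic 4-manifold. Let $J$ be a compatible almost complex structure for which all somewhere injective $J$-holomorphic spheres are Fredholm regular. Suppose $D$ is an embedded $J$-holomorphic sphere with $D\cdot D=0$. Then there is a Lefschetz fibration $\pi\colon X\to \mathcal{B}$ over a closed oriented surface with the following properties.
\begin{enumerate}[(i)]
\item The regular fibers are exactly the embedded $J$-holomorphic spheres homologous to $D$.
\item Each singular fiber consists of two embedded $J$-holomorphic spheres of square $-1$ meeting transversely once.
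\end{enumerate}
\end{theorem}

At the nodes we only use the topological local model of $\pi$.

\subsection{2-bridge links}

\begin{theorem}[\cite{HR}]\label{hr}
If the double branched cover of a link in $S^3$ is a lens space, then the link is a 2-bridge link.
\end{theorem}

\begin{lemma}\label{lift}
Let $A\cup B$ be a non-split 2-bridge link with two components. The preimage of $A$ in the double branched cover is a simple knot.
\end{lemma}

\begin{proof}
Identify the bridge sphere with the quotient of a flat torus $T^2$ by $\pm1$, so that the link meets it in the four cone points. The preimage of the sphere is the Heegaard torus $T^2$. The component $A$ consists of one arc in each of the two rational tangles.

Each of these arcs cobounds a disk with a straight segment in the bridge sphere, and the interior of the disk misses the link. The preimage of this disk consists of two copies glued along the lifted arc. It is a proper disk in a Heegaard solid torus, and its boundary is a closed geodesic of $T^2$. Thus it is a meridian disk that contains the lifted arc. The two geodesics obtained in this way intersect minimally, so the preimage of $A$ is simple.
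\end{proof}

\section{Fillability}\label{s3}

In this section, $K$ is a knot in a lens space $Y$ with $[K]\ne0$. The first lemma describes the case of equality in the genus bound of \cite{NW}.

\begin{lemma}\label{survive}
Suppose every basis element $\mathbf{x}$ of $\mathcal{C}(K,\s)$ satisfies $\mathcal{A}(\mathbf{x})\ge r(\s)$. Then the generator of $\widehat{HF}(Y,\s)$ is represented by a sum of basis elements of Alexander grading $r(\s)$.
\end{lemma}

\begin{proof}
Choose a homogeneous cycle $\sum_i V^{k_i}\mathbf{x}_i$ representing the generator of $HF^-(Y,\s')$. Then $k_i\ge0$ and $\gr_z(\mathbf{x}_i)=d(Y,\s')+2k_i$. The numbers $\mathcal{A}(\mathbf{x}_i)-r(\s)$ are nonnegative and have a common fractional part $\epsilon\in[0,1)$. Hence
\[m_i=k_i+\mathcal{A}(\mathbf{x}_i)-r(\s)-\epsilon\]
is a nonnegative integer. The element
\[\zeta=\sum_i U^{m_i}V^{k_i}\mathbf{x}_i\in \mathcal{C}(K,\s)\]
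is homogeneous, with $\gr_w(\zeta)=d(Y,\s)+2\epsilon$ and $\gr_z(\zeta)=d(Y,\s')$.

Invert $U$ and $V$, and consider the summand of Alexander grading $\mathcal{A}(\zeta)$. Setting $U=1$ identifies this summand with $CF^\infty(Y,\s')$, so $\zeta$ is a cycle with nonzero homology class. Setting $V=1$ identifies the same summand with $CF^\infty(Y,\s)$. Therefore $\sum_i U^{m_i}\mathbf{x}_i$ represents a nonzero class of degree $d(Y,\s)+2\epsilon$ in $HF^-(Y,\s)$. It follows that $\epsilon=0$ and that this class is the generator.

Now set $U=0$. The generator of $\widehat{HF}(Y,\s)$ is represented by the sum of those $\mathbf{x}_i$ with $m_i=0$. Each of them has $k_i=0$ and $\mathcal{A}(\mathbf{x}_i)=r(\s)$.
\end{proof}

\begin{proposition}\label{fillable}
If $K$ is a fibered genus minimizer, then $\xi(Y,K)$ and $\xi(-Y,K)$ are both Stein fillable.
\end{proposition}

\begin{proof}
Let $K_0$ be the simple knot homologous to $K$, and choose $\s$ so that $r(\s)$ is least. Theorem \ref{genus} for $K_0$ gives
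\[r(\s)=-\frac{N+x(K_0)}{2N}\le-\frac{N+x(K)}{2N}.\]
By Theorem \ref{genus} for $K$, no Alexander grading of $\widehat{HFK}(Y,K)$ is smaller than $r(\s)$. By Lemma \ref{survive}, the level $r(\s)$ is the lowest nontrivial level of the filtration, and its homology maps nontrivially to $\widehat{HF}(Y)$. Theorem \ref{hp} shows that $\xi(-Y,K)$ has nonzero contact invariant. Hence it is tight, and so Stein fillable.

The hypotheses do not depend on the orientation of $Y$ or of $K$. Thus the same conclusion holds for $\xi(Y,K)$.
\end{proof}

\section{Joining two fillings}\label{s4}

In this section, $K$ is a fibered knot of any order $N$ in a rational homology sphere $Y$. Write $M=E(K)$, and let $\theta\colon M\to S^1$ be a fibration with connected fibers. The fibers are oriented by $d\theta$ and the orientation of $Y$.

The boundary map $H_2(Y,K;\mathbb{Z})\to H_1(K;\mathbb{Z})$ is injective with image of index $N$. Hence $\theta$ has degree $\pm N$ on the meridian of $K$. After an isotopy of $\theta$, a collar of $\partial M$ has coordinates
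\[(\rho,a,b)\in[1,2]\times S^1\times S^1,\qquad \partial M=\{\rho=2\},\]
such that the $a$-circles are meridians, the coordinate $b$ increases along the boundary of each fiber, and
\[\theta=Na+eb\quad\text{for some integer }e\in[0,N).\]

There is a 1-form $\beta$ on $M$ that equals $\rho\,db$ on the collar and for which $d\beta$ is a positive area form on every fiber. This is the construction of Thurston and Winkelnkemper \cite{TW}: such forms exist over short intervals of $S^1$, and they can be patched by a partition of unity in $\theta$. The form $d\theta\wedge d\beta$ is a positive volume form. Fix $S>1$ so large that
\begin{equation}\label{large}
(S-1)\,d\theta\wedge d\beta\pm\beta\wedge d\beta>0\quad\text{on }M.
\end{equation}

We build a symplectic manifold $Z$ from two pieces. The first piece is $M\times[-1,1]$, with second coordinate $s$ and form
\begin{equation}\label{omega1}
\Omega=d\beta+ds\wedge d\theta.
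\end{equation}
This form is symplectic because $\Omega^2=2\,ds\wedge d\theta\wedge d\beta$.

For the second piece, let $\Sigma$ be the 2-sphere with cylindrical coordinates $(s,a)\in[-S,S]\times S^1$, whose poles are $s=\pm S$. Put $y_0=eS+10$. Let $\Pi$ be the plane with action-angle coordinates $(y,b)\in(-\infty,y_0]\times S^1$, whose center is $y=y_0$. On $\Sigma\times\Pi$, define the smooth function $\rho=y-es$ and the product symplectic form
\begin{equation}\label{omega2}
\Omega=N\,ds\wedge da+dy\wedge db=ds\wedge d\theta+d\rho\wedge db,
\end{equation}
where again $\theta=Na+eb$. We have $\rho\ge10$ over the center of $\Pi$, so $b$ is defined wherever $\rho<10$. There we write $\beta=\rho\,db$.

Choose a smooth nondecreasing function $h\colon[1,\infty)\to[1,\infty)$ with
\[h=1\text{ on }[1,2],\qquad h(3)=S,\qquad h'(3)>0.\]
The second piece is the compact region
\[T=\{\rho\ge1,\ |s|\le h(\rho)\}\subset\Sigma\times\Pi.\]
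The coordinates $(\rho,a,b,s)$ identify $T\cap\{\rho\le2\}$ with the product of the collar of $\partial M$ and $[-1,1]$, and the forms (\ref{omega1}) and (\ref{omega2}) agree there. Let $(Z,\Omega)$ be the union of the two pieces. Its boundary components are
\[Y_\pm=\bigl(M\times\{\mp1\}\bigr)\cup\{s=\mp h(\rho),\ 2\le\rho\le3\}.\]
They are smooth at $\rho=3$ because $h'(3)>0$. The second set in the union is a solid torus, in which the $a$-circles collapse along the core $\{\rho=3\}$. Thus each $Y_\pm$ is a copy of $Y$, and the core is $K$.

\begin{lemma}\label{concave}
Both boundary components of $(Z,\Omega)$ are concave. The induced contact manifolds are $(Y,\xi(Y,K))$ on $Y_+$ and $(-Y,\xi(-Y,K))$ on $Y_-$.
\end{lemma}

\begin{proof}
Near $Y_\pm$, consider the primitive
\[\lambda_\pm=\beta+(s\pm S)\,d\theta\]
of $\Omega$. It is smooth along the core, because $(s\pm S)\,da$ extends smoothly over the pole $s=\mp S$ of $\Sigma$. Let $\alpha_\pm$ be its restriction to $Y_\pm$.

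On $M$ we have $\alpha_\pm=\beta\pm(S-1)\,d\theta$, so $\pm\alpha_\pm\wedge d\alpha_\pm>0$ by (\ref{large}). On the solid torus we have $\alpha_\pm=\rho\,db\pm(S-h(\rho))\,d\theta$, and
\[\alpha_\pm\wedge d\alpha_\pm=\pm\bigl(S-h(\rho)+\rho h'(\rho)\bigr)\,d\theta\wedge d\rho\wedge db.\]
The factor in parentheses is positive for $\rho\in[2,3]$. Near the core we have $ds=\mp h'(\rho)\,d\rho$ with $h'(\rho)>0$, so $d\theta\wedge d\rho\wedge db=N\,da\wedge d\rho\wedge db$ extends over the core as a volume form. Hence $\alpha_\pm$ is a positive contact form on $\pm Y$.

On each page, $d\alpha_\pm$ restricts to $d\beta$, which equals $d\rho\wedge db$ in the solid torus. On the core, $\alpha_\pm$ restricts to $3\,db$. Thus both forms are adapted.

The Liouville field $v_\pm$ of $\lambda_\pm$ is transverse to $Y_\pm$, since $\alpha_\pm$ is a contact form. Restricting the identity $\frac12\iota_{v_\pm}\Omega^2=\lambda_\pm\wedge\Omega$ to $M\times\{\mp1\}$ gives
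\[ds(v_\pm)\,d\theta\wedge d\beta=\alpha_\pm\wedge d\alpha_\pm.\]
So $\pm ds(v_\pm)>0$ at $s=\mp1$, and both fields point into $Z$.
\end{proof}

Suppose now that $\xi(Y,K)$ and $\xi(-Y,K)$ have strong fillings. Rescale each filling and attach a piece of the symplectization, so that the contact form on its boundary becomes $\alpha_\pm$. Call the results $P_\pm$. By Lemma \ref{concave},
\[X=P_+\cup Z\cup P_-\]
is a closed connected symplectic manifold. We use two subsets of it:
\[M'=\bigl(M\times\{0\}\bigr)\cup\{s=0,\ 2\le\rho\le5\}\qquad\text{and}\qquad R=\{4\le\rho\le6\}.\]
The set $M'$ is a copy of $M$. The fibers $F_t=\theta^{-1}(t)$ of $\theta\colon M'\to S^1$ are symplectic surfaces. The set $R$ is foliated by the level sets of $(\rho,b)$, which are symplectic spheres of square zero. We call them the \textbf{standard spheres}.

\begin{lemma}\label{generic}
There is a compatible almost complex structure $J$ on $X$ such that every $F_t$ and every standard sphere is $J$-holomorphic, and every somewhere injective $J$-holomorphic sphere is Fredholm regular.
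\end{lemma}

\begin{proof}
On $\{3\le\rho\le6\}\cong\Sigma\times[3,6]\times S^1$, use the coordinates $(s,a,\rho,b)$. By (\ref{omega2}), the symplectic complement of $T\Sigma$ is spanned by the smooth vector fields
\[\partial_\rho\qquad\text{and}\qquad\partial_b-\tfrac{e}{N}\partial_a.\]
Let $J_0$ be a compatible complex structure on $T\Sigma$, extended so that it sends the first of these fields to the second. Then $J_0$ is compatible with $\Omega$, and $\rho+ib$ is a $J_0$-holomorphic map to $\mathbb{C}/i\mathbb{Z}$. Along $M'$, the two fields span the tangent planes of the fibers $F_t$.

The tangent planes of the fibers form a symplectic subbundle of $TX|_{M'}$. Hence $J_0$ extends to a compatible structure on $X$ that preserves this subbundle. Let $J$ be a generic perturbation of it that is unchanged on $M'\cup R$. By the standard transversality theorem \cite{MS,Wen}, every somewhere injective $J$-holomorphic sphere that leaves $M'\cup R$ is regular.

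Let $u$ be a nonconstant $J$-holomorphic sphere with image in $M'\cup R$. The image is not contained in $M'$, because $\Omega|_{M'}=d\beta$ is exact. So it meets $R$, and $\rho\circ u$ attains a maximum on the open set $u^{-1}(\{\rho>3\})$. On this set $(\rho+ib)\circ u$ is holomorphic, since $J=J_0$ along the image. By the maximum principle, the set of maxima is open and closed in the sphere. Therefore $(\rho+ib)\circ u$ is constant, and $u$ covers a standard sphere. A standard sphere is embedded with square zero, so it is regular by automatic transversality \cite{Wen}.
\end{proof}

\section{Branched coverings}\label{s5}

We keep the notation of Section \ref{s4}. Apply Theorem \ref{mcduff} to the structure $J$ of Lemma \ref{generic} and a standard sphere. We obtain a fibration $\pi\colon X\to\mathcal{B}$ in which every standard sphere is a fiber.

The hypersurface $\{\rho=5\}$ separates $X$ and is a union of fibers. Every other fiber is connected and so lies on one side of it. Hence
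\[X-\{\rho>5\}=\pi^{-1}(\Delta)\]
for a compact connected surface $\Delta\subset\mathcal{B}$ with one boundary component. The functions $(\rho,b)$ are coordinates near $\partial\Delta$. Let
\[f_t=\pi|_{F_t}\colon F_t\to\Delta.\]
Note that $f_t^{-1}(\partial\Delta)=\partial F_t$.

\begin{lemma}\label{branched}
Each $f_t$ is a topological branched covering of degree $N$, with no branch point near the boundary. The surface $\Delta$ is a disk.
\end{lemma}

\begin{proof}
Near its boundary, $F_t$ is the set $\{s=0,\ Na+eb=t\}$, and $f_t$ is the map $(\rho,b)$. This is an $N$-fold covering, so $f_t$ has degree $N$.

The connected holomorphic curve $F_t$ is not contained in a fiber of $\pi$. By unique continuation and positivity of intersections \cite{MS}, it meets each fiber in isolated points, and each local intersection number is positive. The components of singular fibers have multiplicity one, so this intersection number is the local degree of $f_t$, also at a node. A map with nonzero local degree at every point is open. Thus $f_t$ is open and discrete in the interior, and it is a branched covering by Sto\"ilow's theorem \cite{Sto}.

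A map of nonzero degree is surjective on rational homology. The map $H_1(F_t;\mathbb{Q})\to H_1(\Delta;\mathbb{Q})$ factors through $H_1(M';\mathbb{Q})$. Since $Y$ is a rational homology sphere, $\theta_*$ is an isomorphism from $H_1(M';\mathbb{Q})$ to $\mathbb{Q}$, and it vanishes on classes from $F_t$. Hence $H_1(\Delta;\mathbb{Q})=0$, and $\Delta$ is a disk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Now $N=2$. Consider the continuous map
\[\Phi=(\pi,\theta)\colon M'\to\Delta\times S^1.\]
By Lemma \ref{branched}, a point $(z,t)$ has either two preimages, each of local degree one for $f_t$, or one preimage of local degree two. Let $B$ be the set of points of the second kind. By the Riemann--Hurwitz formula, $B$ meets each disk $\Delta\times\{t\}$ in exactly $n=2-\chi(F_t)\ge1$ points.

First we show that $\Phi$ is a covering away from $B$. Suppose $(z,t)\notin B$. Trivialize $\theta$ near $t$, and choose small disjoint disks in $F_t$ around the two preimages. For $(z',t')$ close to $(z,t)$, the map $f_{t'}$ has degree one over $z'$ on each disk. All local degrees are positive and their sum is two. So $z'$ has exactly one preimage in each disk, and no others. The disks can be taken arbitrarily small, so these preimages depend continuously on $(z',t')$. Hence $B$ is closed, and $\Phi$ is a double covering over its complement.

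Next we show that $B$ is a closed braid. Suppose $(z,t)\in B$, and let $c$ be a small circle around $z$. Then $f_t^{-1}(c)$ is connected. By the previous paragraph, $f_{t'}^{-1}(c)$ is a connected double cover of $c$ for all $t'$ close to $t$. So the disk bounded by $c$ contains a branch value of $f_{t'}$. This holds for each of the $n$ branch values of $f_t$, and $f_{t'}$ has only $n$ branch values. Hence the branch values form a continuous loop in the configuration space of $n$ points in the interior of $\Delta$. After composing $\Phi$ with a level-preserving homeomorphism of $\Delta\times S^1$ that fixes the boundary, we may suppose that $B$ is a smooth closed braid.

Finally, on $\partial M'$ we have
\[\Phi(a,b)=(b,\,2a+eb).\]
Thus a meridian of $K$ double covers a circle $\{\mathrm{pt}\}\times S^1$. Filling $\Delta\times S^1$ along this circle gives $S^3$, and the core $A$ of the filling is the axis of $B$. The map $\Phi$ extends over the two filling solid tori, by coning in each meridian disk, as a double cover branched along $A$. The preimage of $A$ is $K$, and the pages are the preimages of the disks $\Delta\times\{t\}$. The covering involution preserves each page and has a disk as quotient, which proves the last assertion.
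\end{proof}

\section{Knots of order two}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be the lens space containing $K$. By Proposition \ref{fillable}, the structures $\xi(Y,K)$ and $\xi(-Y,K)$ are both fillable. By Theorem \ref{cover}, the manifold $Y$ is the double branched cover of a link $A\cup B$, where $B$ is nonempty and $K$ is the preimage of the component $A$. By Theorem \ref{hr}, this is a 2-bridge link. It therefore has exactly two components, and it is non-split because $b_1(Y)=0$. By Lemma \ref{lift}, the knot $K$ is simple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (i), let $K$ be a Floer simple knot homologous to $K_0$. The two knots have the same Alexander gradings, namely the numbers $r(\s)$; see also \cite[Theorem 1.6]{Ye}. By Theorem \ref{genus}, we have $x(K)=x(K_0)$, so $K$ is a genus minimizer. By \cite[Corollary 5.3]{NW}, if two Floer simple knots in a lens space are homologous and one is fibered, then so is the other. Hence $K$ is simple by Theorem \ref{main}, and so it is isotopic to $K_0$.

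For (ii), a fibered knot $K$ homologous to $K_0$ with $x(K)\le x(K_0)$ would be a genus minimizer. By Theorem \ref{main} it would be isotopic to $K_0$, which is not fibered.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
Choose signs $\epsilon_1,\dots,\epsilon_{n-1}$, and let $B$ be the closure of the $n$-braid
\[\sigma_1^{\epsilon_1}\sigma_2^{\epsilon_2}\cdots\sigma_{n-1}^{\epsilon_{n-1}}.\]
Draw $B$ near the horizontal plane of $\mathbb{R}^3$, with the vertical axis as its braid axis $A$. One strand moves from the innermost position to the outermost, and every other strand moves one position inward. So we can arrange that the distance from the origin has one maximum and one minimum on $B$. It also has one of each on $A$, counting the point at infinity. Hence $A\cup B$ is a 2-bridge link. It is non-split, since its linking number is $n$.

Let $K_0$ be the preimage of $A$ in the double branched cover. It is simple by Lemma \ref{lift}. Its exterior is fibered by the double covers of the disks bounded by $A$, each branched at $n$ points. The fiber is connected, has Euler characteristic $2-n$, and meets the meridian of $K_0$ twice with the same sign. Thus $K_0$ has order two. A fiber minimizes $-\chi$ in its homology class, so $x(K_0)=n-2$.

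Now take $\epsilon_i=(-1)^i$. Up to the covering involution, the monodromy is a product of Dehn twists of alternating signs along a chain of $n-1$ curves. For $n\ge3$ the chain fills the fiber, and the product is pseudo-Anosov by Penner's construction \cite{Pen}. The involution commutes with the product, so the monodromy is also pseudo-Anosov. Hence $K_0$ is hyperbolic by Thurston's theorem \cite{Thu}.
\end{proof}

\begin{remark}
Proposition \ref{fillable} and Lemma \ref{branched} hold for knots of any order $N\ge2$. The assumption $N=2$ is used only to pass from a branched covering to a symmetry: a double cover has a deck transformation, while a cover of higher degree need not have one. Fiberedness is used to sweep out the whole exterior by compact holomorphic curves. We do not know how to remove either assum
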